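\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{conj}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\PIso}{PIso}
\DeclareMathOperator{\PAut}{PAut}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\re}{Re}

\title{\textbf{\large ISOMORPHISMS OF DEFORMATIONS AND QUANTIZATIONS: KLEINIAN SINGULARITIES OF ALL TYPES AND HIGHER DIMENSIONS}}
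\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Castellan conjectured that the isomorphisms between quantizations of a Kleinian singularity form the same groupoid as the Poisson isomorphisms between its deformations, and proved this in types $\mathbf A$ and $\mathbf D$. We prove the conjecture in all types. We also prove its analogue for every conical symplectic singularity with finitely many Poisson automorphisms, and show that these are exactly the singularities for which all isomorphisms are filtered. The quotient by a symplectic reflection group is of this kind if and only if the group has no nonzero invariant quadratic form. In types $\mathbf D$ and $\mathbf E$, and for the associated wreath products, we prove in addition that every injective homomorphism between quantizations, or between deformations, is an isomorphism.
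\end{abstract}

\section{Introduction}

A graded Poisson algebra can be deformed to a filtered Poisson algebra or to a filtered non-commutative algebra, and one expects the two kinds of deformation to have the same symmetries. The best known form of this expectation is due to Belov-Kanel and Kontsevich \cite{BKK}. They conjectured that the automorphism group of the $n$-th Weyl algebra is isomorphic to the group of polynomial symplectomorphisms of $\CC^{2n}$.

The comparison makes sense for any conical symplectic singularity $X$. By work of Namikawa \cite{Nam10} and Losev \cite{Los}, one variety $\MM$ parameterizes both the deformations $A_{0,c}$ and the quantizations $A_{1,c}$ of $\CC[X]$. Let $\PIso(X)$ be the groupoid with set of objects $\MM$ whose morphisms $c\to c'$ are the Poisson isomorphisms $A_{0,c}\to A_{0,c'}$. Define $\Iso(X)$ in the same way from the algebra isomorphisms $A_{1,c}\to A_{1,c'}$. The isomorphisms are not required to respect the filtrations.

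The first examples are the Kleinian singularities $\CC^2/\Gamma$, with $\Gamma\subset SL_2(\CC)$ finite and non-trivial. Here $\MM=\hh/W$ is the quotient of the Cartan subalgebra of the corresponding type by its Weyl group, and the quantizations are the algebras of Crawley-Boevey and Holland \cite{CBH}.

\begin{conj}[Castellan \cite{Cas}]
If $X$ is a Kleinian singularity, then $\PIso(X)\cong\Iso(X)$.
\end{conj}

Castellan proved this in types $\mathbf A$ and $\mathbf D$. The proof computes the Poisson side and compares it with the results of Bavula and Jordan \cite{BJ} and of Levy \cite{Lev}, which rest on explicit presentations of the quantizations. Type $\mathbf E$ was left open, with a prediction of the answer. We confirm that prediction.

\begin{mainthm}\label{A}
Castellan's conjecture holds for every Kleinian singularity. In type $\mathbf E$, the following is true both for $t=0$ and for $t=1$.
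\begin{enumerate}[(i)]
\item In types $\mathbf{E_7}$ and $\mathbf{E_8}$, the algebras $A_{t,c}$, $c\in\hh/W$, are pairwise non-isomorphic and have trivial automorphism groups.
\item In type $\mathbf{E_6}$, we have $A_{t,c}\cong A_{t,c'}$ if and only if $c'=\pm c$. The automorphism group of $A_{t,c}$ is $\ZZ/2\ZZ$ if $c=-c$ in $\hh/W$, and is trivial otherwise.
\end{enumerate}
\end{mainthm}

The paper \cite{Cas} ends by asking whether the conjecture extends to other conical symplectic singularities. We show that it does whenever the group $\PAut(\CC[X])$ of all Poisson automorphisms is finite. For a group $\Theta$ acting on $\MM$, let $\Theta\ltimes\MM$ be the groupoid whose morphisms $c\to c'$ are the $\theta\in\Theta$ with $\theta c=c'$.

\begin{mainthm}\label{B}
For a conical symplectic singularity $X$ the following are equivalent:
\begin{enumerate}[(i)]
\item the group $\Theta=\PAut(\CC[X])$ is finite;
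\item there is no non-constant homogeneous $f\in\CC[X]$ such that $\{f,\cdot\}$ is locally nilpotent;
\item all isomorphisms between quantizations of $\CC[X]$, and all Poisson isomorphisms between deformations of $\CC[X]$, are filtered.
\end{enumerate}
When they hold, $\Theta$ preserves the grading, and $\phi\mapsto\gr\phi$ defines isomorphisms
\[
\PIso(X)\xrightarrow{\ \sim\ }\Theta\ltimes\MM\xleftarrow{\ \sim\ }\Iso(X).
\]
\end{mainthm}

In types $\mathbf D$ and $\mathbf E$ the comparison extends from isomorphisms to injective homomorphisms, because analogues of the Dixmier and Jacobian conjectures hold.

\begin{mainthm}\label{C}
Let $K_1,\dots,K_n\subset SL_2(\CC)$ be finite non-cyclic groups, let $V=(\CC^2)^n$, and let $\Gamma\subset Sp(V)$ be a finite group containing $K_1\times\dots\times K_n$. Every injective homomorphism between two quantizations of $\CC[V]^\Gamma$, and every injective Poisson homomorphism between two deformations, is a filtered isomorphism. If $n=1$, every (Poisson) homomorphism between them either is an isomorphism or has image $\CC$.
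\end{mainthm}

The statement fails for the trivial group in high dimension; see \cite{Long}. Theorem \ref{C} implies that every \'etale morphism between deformations of a Kleinian singularity of type $\mathbf D$ or $\mathbf E$ is an isomorphism (Corollary \ref{cor etale}).

Finally, we decide when Theorem \ref{B} applies to the quotient by a symplectic reflection group. The deformations and quantizations of such a quotient are the spherical symplectic reflection algebras of Etingof and Ginzburg \cite{EG}; see \cite{Bel,Los}.

\begin{mainthm}\label{D}
Let $\Gamma\subset Sp(V)$ be a finite group. Assume that $\Gamma$ is generated by symplectic reflections, or that $\dim V\le4$. Then $\PAut(\CC[V]^\Gamma)$ is finite if and only if $\Gamma$ has no nonzero invariant quadratic form. In that case
\[
\PIso(V/\Gamma)\cong\bigl(N_{Sp(V)}(\Gamma)/\Gamma\bigr)\ltimes\MM\cong\Iso(V/\Gamma).
\]
\end{mainthm}

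In particular, this solves the isomorphism problem, and gives the automorphism groups, for the spherical algebras of all symplectic reflection groups that act irreducibly on $V$.

The \emph{filtered} isomorphisms were classified by Losev \cite{Los}, and we use his result; the new point is that there are no others. Using reduction modulo $p$, Tikaradze constrained the finite groups of automorphisms of many quantizations \cite{Tik23}, and classified the symplectic reflection algebras of products of Kleinian groups up to Morita equivalence \cite{Tik24}. Miyanishi \cite{Miy} studied quasi-\'etale endomorphisms of the undeformed surfaces $\CC^2/\Gamma$. Dixmier properties of other families of Poisson algebras are studied in \cite{HNT}.

Our method needs no presentation, and it treats deformations and quantizations at once. We compare the growth of $\ad(a)^k(b)$ before and after applying a homomorphism. The use of adjoint actions to control isomorphisms goes back to Dixmier \cite{Dix}, and it underlies \cite{BJ,Lev}. Lemma \ref{lemma joseph} adapts an idea of Joseph \cite{Jos}. Passing to extreme homogeneous components of a locally nilpotent derivation is a standard technique \cite{Fre}.

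Section \ref{sec general} contains the growth estimate and the proof of Theorem \ref{B}. Section \ref{sec DE} proves Theorems \ref{A} and \ref{C}, and Section \ref{sec SRG} proves Theorem \ref{D}.

\section{Conical symplectic singularities}\label{sec general}

Throughout this section $X$ is a conical symplectic singularity of dimension $N>0$, and $R=\CC[X]=\bigoplus_{i\ge0}R_i$. Thus $R$ is a finitely generated normal domain with $R_0=\CC$. Its Poisson bracket has degree $-d$ for some $d\ge1$, and comes from a symplectic form $\omega$ on $X^{\mathrm{reg}}$ that extends regularly to a resolution. For a finite group $\Gamma\subset Sp(V)$, the quotient $V/\Gamma$ is an example with $d=2$. Algebras and homomorphisms are unital and over $\CC$.

\subsection{Deformations and quantizations}

A \emph{quantization} of $R$ is a filtered associative algebra $A=\bigcup_{i\ge0}F_iA$ with $[F_iA,F_jA]\subset F_{i+j-d}A$, together with a graded Poisson isomorphism $\iota:\gr A\to R$. A \emph{deformation} is defined in the same way, with $A$ a Poisson algebra and the Poisson bracket in place of the commutator. In both cases $\ad(a)$ denotes the bracket with $a$. Homomorphisms between deformations are understood to be Poisson. A homomorphism $\phi:A\to A'$ is \emph{filtered} if $\phi(F_iA)\subset F_iA'$ for all $i$.

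A nonzero $a\in A$ has a degree $\deg a$ and a symbol $\sigma(a)\in R_{\deg a}$. We put $\deg 0=-\infty$. If $\{\sigma(a),\sigma(b)\}\ne0$, then this element is the symbol of $\ad(a)(b)$.

The group of graded Poisson automorphisms of $R$ acts on deformations and on quantizations by $\theta\cdot(A,\iota)=(A,\theta\circ\iota)$.

\begin{theorem}[{\cite{Nam10}, \cite[Theorem 3.4, Lemma 3.20, Proposition 3.21]{Los}}]\label{teo losev}
The isomorphism classes of deformations $(A,\iota)$ and of quantizations $(A,\iota)$ are both parameterized by the quotient $\MM$ of the Namikawa--Cartan space of $X$ by its Weyl group. The two resulting actions on $\MM$ of the reductive part of the group of graded Poisson automorphisms of $R$ coincide. For $X=V/\Gamma$, this group is $N_{Sp(V)}(\Gamma)/\Gamma$.
\end{theorem}

We also need the following known fact; compare \cite[Section 2.5]{Los}.

\begin{lemma}\label{lemma inner}
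A Poisson derivation $\delta$ of $R$, homogeneous of degree $j$, equals $\ad(h)$ for some $h\in R_{j+d}$.
\end{lemma}
\begin{proof}
The algebraic fundamental group of $X^{\mathrm{reg}}$ is finite \cite{Nam17}, so $H^1(X^{\mathrm{reg}},\CC)=0$. The closed $1$-form obtained by contracting $\omega$ with $\delta$ is therefore, up to sign, the differential of a holomorphic function $h$. By normality $h$ extends to $X$, and we may assume that it vanishes at the vertex. For $s\in\CC^\times$, the function $s^*h-s^{j+d}h$ has zero differential and vanishes at the vertex, so it is zero. Hence $h\in R_{j+d}$.
\end{proof}

\subsection{Growth of the adjoint action}

For a derivation $\delta$ of $R$, let $\Nil(\delta)$ be the subalgebra of elements killed by some power of $\delta$. It is graded if $\delta$ is homogeneous.

\begin{defi}
We call $R$ \emph{ad-rigid} if $\Nil(\ad f)\ne R$ for every non-constant homogeneous $f\in R$. We call it \emph{strongly ad-rigid} if $\trdeg\Nil(\ad f)<N$ for every such $f$.
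\end{defi}

So ad-rigidity is condition (ii) of Theorem \ref{B}. The next proposition is the basic estimate.

\begin{prop}\label{prop key}
Let $A,A'$ be two quantizations, or two deformations, of $R$, and let $\phi:A\to A'$ be a homomorphism that is not filtered. There are a number $C>1$ and a non-constant homogeneous $f\in R$ such that, for every $b\in A$ with $\phi(b)\neq0$,
\[
\deg\phi(b)\le C\deg b\qquad\text{and}\qquad\sigma(\phi(b))\in\Nil(\ad f).
\]
\end{prop}
\begin{proof}
Choose $a_1,\dots,a_r\in A$ of positive degrees whose symbols generate $R$. Then $F_mA$ is spanned by the monomials $a_1^{e_1}\cdots a_r^{e_r}$ with $\sum e_i\deg a_i\le m$. Put
\[
C=\max\Bigl(1,\ \max_i\frac{\deg\phi(a_i)}{\deg a_i}\Bigr).
\]
It follows that $\deg\phi(b)\le C\deg b$ for all $b$. As $\phi$ is not filtered, $C>1$. Let $a$ be one of the $a_i$ with $\deg\phi(a)=C\deg a$, and let $f=\sigma(\phi(a))$.

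Let $g=\sigma(\phi(b))$, and suppose that $\ad(f)^k(g)\ne0$. This element is then the symbol of $\ad(\phi(a))^k(\phi(b))=\phi(\ad(a)^k(b))$. Comparing degrees gives
\[
\deg g+k(C\deg a-d)\le C\deg\bigl(\ad(a)^k(b)\bigr)\le C\bigl(\deg b+k(\deg a-d)\bigr).
\]
Hence $kd(C-1)\le C\deg b-\deg g$, which bounds $k$.
\end{proof}

\begin{lemma}\label{lemma growth}
A graded subalgebra $G\subset R$ has $\trdeg G<N$ if and only if $\dim G_{\le m}=O(m^{N-1})$.
\end{lemma}
\begin{proof}
If $G$ contains $N$ algebraically independent elements, then $\dim G_{\le m}\ge\epsilon m^N$ for some $\epsilon>0$ and all large $m$. Otherwise some homogeneous $y\in R$, say of degree $e$, is transcendental over $G$. The sum $\sum_{j=0}^my^jG_{\le m}$ is direct and lies in $R_{\le(e+1)m}$. So $(m+1)\dim G_{\le m}=O(m^N)$.
\end{proof}

\begin{cor}\label{cor filtered}
Let $\phi:A\to A'$ be a homomorphism between two quantizations, or two deformations, of $R$. Suppose that either
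\begin{enumerate}[(i)]
\item $R$ is ad-rigid and $\phi$ is bijective, or
\item $R$ is strongly ad-rigid and $\phi$ is injective.
\end{enumerate}
Then $\phi(F_mA)=F_mA'$ for all $m$. In particular, $\phi$ is a filtered isomorphism.
\end{cor}
\begin{proof}
Suppose that $\phi$ is not filtered, and take $C$ and $f$ from Proposition \ref{prop key}. In case (i) every nonzero homogeneous element of $R$ has the form $\sigma(\phi(b))$. So $\Nil(\ad f)=R$, a contradiction.

In case (ii), the symbols of the nonzero elements of $\phi(F_mA)$ span a subspace of $\Nil(\ad f)_{\le Cm}$ of dimension $\dim F_mA=\dim R_{\le m}$. This dimension grows like $m^N$, which contradicts Lemma \ref{lemma growth}.

So $\phi$ maps $F_mA$ injectively into $F_mA'$. These spaces have the same finite dimension.
\end{proof}

\subsection{Isomorphism groupoids}

\begin{lemma}\label{lemma low degree}
If $R$ is ad-rigid, then $R_i=0$ for $0<i\le d$, and $R$ has no nonzero homogeneous Poisson derivation of degree $\le0$.
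\end{lemma}
\begin{proof}
By Lemma \ref{lemma inner} the second claim follows from the first. If $h\in R_i$ with $0<i<d$, then $\ad(h)$ lowers degrees. It is therefore locally nilpotent, and $h=0$.

Suppose that $0\ne h\in R_d$. Then $\ad(h)$ preserves each $R_i$ and is not locally nilpotent. After rescaling $h$, we may assume that $1$ is an eigenvalue. Let $R_i^\lambda\subset R_i$ be the generalized eigenspaces. As $\ad(h)$ is a derivation of both operations,
\[
R_i^\lambda R_j^\mu\subset R_{i+j}^{\lambda+\mu},\qquad\{R_i^\lambda,R_j^\mu\}\subset R_{i+j-d}^{\lambda+\mu}.
\]
Choose nonzero generators $f_j\in R_{d_j}^{\lambda_j}$ of $R$ with $d_j>0$, numbered so that $C=\re\lambda_1/d_1$ is the largest of the numbers $\re\lambda_j/d_j$. Then $R_i^\lambda=0$ whenever $\re\lambda>Ci$. In particular $C>0$. Now
\[
\ad(f_1)^k(R_i^\lambda)\subset R^{\lambda+k\lambda_1}_{i+k(d_1-d)},
\]
and the right-hand side vanishes once $\re\lambda-Ci+kCd>0$. So $\ad(f_1)$ is locally nilpotent, a contradiction.
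\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that (ii) fails for $f$. The derivation $\ad(f)$ is nonzero, because $X^{\mathrm{reg}}$ is symplectic. For large $k$, the derivation $\ad(f^k)=kf^{k-1}\ad(f)$ is nonzero, locally nilpotent and of positive degree. The maps $\exp(s\ad(f^k))$, $s\in\CC^\times$, are distinct Poisson automorphisms of $R$, and none of them is filtered. As $R$ is a deformation of itself, both (i) and (iii) fail.

Now assume (ii). Corollary \ref{cor filtered} gives (iii). In particular $\Theta$ preserves every $R_{\le m}$, so it is a linear algebraic group. Its Lie algebra consists of Poisson derivations whose homogeneous components have degree $\le0$. These components are again Poisson derivations, so they vanish by Lemma \ref{lemma low degree}. This proves (i). The connected group $\CC^\times$ defining the grading normalizes the finite group $\Theta$, and hence centralizes it. So $\Theta$ preserves the grading.

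Fix $t\in\{0,1\}$ and representatives $(A_{t,c},\iota_c)$ of the isomorphism classes. By Corollary \ref{cor filtered}, an isomorphism $\phi:A_{t,c}\to A_{t,c'}$ defines an element $\theta=\iota_{c'}\circ\gr\phi\circ\iota_c^{-1}$ of $\Theta$. By the definition of the action on $\MM$, the elements $\theta$ that arise in this way are exactly those with $\theta c=c'$. By Theorem \ref{teo losev} this action does not depend on $t$.

It remains to show that $\theta$ determines $\phi$. Let $\phi\neq\id$ be an automorphism of $A=A_{t,c}$ with $\gr\phi=\id$. Let $j\ge1$ be maximal such that $D=\phi-\id$ maps $F_iA$ into $F_{i-j}A$ for all $i$. We have $D(ab)=D(a)b+aD(b)+D(a)D(b)$, and the same identity holds for the bracket. So $D$ induces a nonzero Poisson derivation of $R$ of degree $-j$. This contradicts Lemma \ref{lemma low degree}.
\end{proof}

\section{Types D and E}\label{sec DE}

The Kleinian singularities of types $\mathbf D$ and $\mathbf E$ are the quotients by the non-cyclic finite subgroups $K\subset SL_2(\CC)$. Such a group acts irreducibly on $\CC^2$. By Schur's lemma it fixes no nonzero element of $\mathfrak{sl}_2\cong S^2\CC^2$. So it has no nonzero invariants of degree $1$ or $2$.

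\subsection{Locally nilpotent Hamiltonians}

\begin{lemma}\label{lemma joseph}
Let $K\subset SL_2(\CC)$ be finite and non-cyclic, and let $L\supset\CC$ be a field. Give $L[x,y]$ the $L$-bilinear bracket with $\{x,y\}=1$. Let $f,g\in L[x,y]^K$ be homogeneous. If $\{f,\{f,g\}\}=0$, then $\{f,g\}=0$.
\end{lemma}
\begin{proof}
We may assume that $L$ is algebraically closed. Suppose that $\{f,g\}\ne0$, so that $m=\deg f>0$, and put
\[
u=\frac{fg}{\{f,g\}}.
\]
This is a nonzero $K$-invariant homogeneous rational function of degree $2$, and $\{f,u\}=f$. We show that $u$ is a polynomial, which is impossible.

Suppose that $u$ has a pole along a line. After a linear symplectic change of coordinates, the line is $x=0$. Expand in increasing powers of $x$:
\[
f=\alpha x^ay^{m-a}+\cdots,\qquad u=\beta x^by^{2-b}+\cdots,
\]
with $\alpha\beta\ne0$, $a\ge0$ and $b<0$. Then
\[
\{f,u\}=\alpha\beta\,(2a-mb)\,x^{a+b-1}y^{m-a-b+1}+\cdots.
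\]
Since $2a-mb>0$, the order of $\{f,u\}$ along $x=0$ is $a+b-1<a$. This contradicts $\{f,u\}=f$.
\end{proof}

\begin{prop}\label{prop strongly rigid}
For $\Gamma$ as in Theorem \ref{C}, the algebra $\CC[V]^\Gamma$ is strongly ad-rigid.
\end{prop}
\begin{proof}
Enlarging the group replaces the ring of invariants by a subalgebra of the same transcendence degree. So we may assume that $\Gamma=K_1\times\dots\times K_n$, and we argue by induction on $n$.

Write $R=\CC[V]^\Gamma=R'\otimes R''$, where $R'=\CC[\CC^2]^{K_1}$, and $R''=\CC$ if $n=1$. The bracket is the sum of the brackets $\{\cdot,\cdot\}'$ and $\{\cdot,\cdot\}''$ of the two factors. Call the degree in $R'$ the \emph{weight}.

Let $f\in R$ be non-constant and homogeneous, with weight components $f_j$. Note that $f_1=f_2=0$. The derivation $\{f_j,\cdot\}'$ has weight $j-2$, and it vanishes for $j=0$. The derivation $\{f_j,\cdot\}''$ has weight $j$. Let $k$ be minimal with $f_k\ne0$, and put
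\[
\delta=\begin{cases}\{f_0,\cdot\}''&\text{if }k=0,\\ \{f_k,\cdot\}'&\text{if }k>0.\end{cases}
\]
All the other components of $\ad(f)$ have higher weight than $\delta$. So the lowest weight component of any element of $\Nil(\ad f)$ lies in $\Nil(\delta)$. This gives $\dim\Nil(\ad f)_m\le\dim\Nil(\delta)_m$ for all $m$. By Lemma \ref{lemma growth}, it suffices to prove that $\trdeg\Nil(\delta)<2n$.

If $k=0$, then $f_0$ is a non-constant homogeneous element of $R''$, so $n>1$. In this case $\Nil(\delta)=R'\otimes\Nil(\ad f_0|_{R''})$, and we conclude by induction.

If $k>0$, apply Lemma \ref{lemma joseph} over the fraction field of $R''$. It shows that $\ker\delta^2=\ker\delta$, so $\Nil(\delta)=\ker\delta$. As $\delta$ is a nonzero derivation of $\CC[V]$, its kernel has transcendence degree less than $2n$.
\end{proof}

\subsection{Isomorphism groupoids (types $\mathbf D$ and $\mathbf E$)}

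\begin{proof}[Proof of Theorem \ref{A}]
Type $\mathbf A$ is part of the main theorem of \cite{Cas}. Let $X=\CC^2/\Gamma$ be of type $\mathbf D$ or $\mathbf E$. By Proposition \ref{prop strongly rigid}, $\CC[X]$ is ad-rigid. By Theorems \ref{B} and \ref{teo losev}, both groupoids are isomorphic to $\Theta\ltimes(\hh/W)$, where $\Theta=N_{SL_2(\CC)}(\Gamma)/\Gamma$. This proves the conjecture.

The binary octahedral and binary icosahedral groups are their own normalizers, which gives (i). The normalizer of the binary tetrahedral group is the binary octahedral group, so $\Theta=\ZZ/2\ZZ$ in type $\mathbf{E_6}$. Its action can be computed on the deformations. These are the surfaces
\[
z^2+x^4+y^3+s_2x^2y+s_5xy+s_6x^2+s_8y+s_9x+s_{12}=0,
\]
where the $s_i$ are basic $W$-invariants of degree $i$ on $\hh$; see \cite{Slo}. The generator $(x,y,z)\mapsto(-x,y,-z)$ of $\Theta$ changes the signs of $s_5$ and $s_9$ and fixes the other coefficients. So it acts by $c\mapsto-c$, which gives (ii).
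\end{proof}

\subsection{Homomorphisms and \'etale maps}

\begin{proof}[Proof of Theorem \ref{C}]
The first statement follows from Proposition \ref{prop strongly rigid} and Corollary \ref{cor filtered}.

Let $n=1$, and let $\phi:A\to A'$ have kernel $I\ne0$. Then $J=\gr I$ is a nonzero Poisson ideal of $\CC[V]^\Gamma$. Suppose that $J$ vanishes at a point $p$ other than the vertex. All iterated Hamiltonian derivatives of elements of $J$ then vanish at $p$. Hamiltonian vector fields span the tangent space at the smooth point $p$, so $J=0$, a contradiction. Hence $J$ has finite codimension. The image of $\phi$ is thus a finite-dimensional subalgebra of the domain $A'$, so it is $\CC$.
\end{proof}

The affine isomorphisms between deformations of type $\mathbf D$ were computed in \cite{Cas}. The next result covers type $\mathbf E$ as well, and it does not assume that the map is invertible.

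\begin{cor}\label{cor etale}
Let $A,A'$ be deformations of the same Kleinian singularity of type $\mathbf D$ or $\mathbf E$. Let $\pi:\operatorname{Spec}A'\to\operatorname{Spec}A$ be a morphism that is \'etale outside a finite set. Then $\pi$ is an isomorphism, and $\pi^*$ is filtered and preserves the bracket up to a constant factor.
\end{cor}
\begin{proof}
As $\gr A$ is a normal domain, so is $A$, and the units of $A$ are constant. The ideal generated by all brackets has finite codimension in $\gr A$, hence also in $A$. So, outside a finite set, $\operatorname{Spec}A$ is smooth and carries a symplectic form $\omega$. The same holds for $A'$, with a form $\omega'$.

Outside a finite set we have $\pi^*\omega=u\omega'$ for a nowhere vanishing function $u$. By normality $u$ is a unit of $A'$, so it is constant. Thus $\pi^*$ is an injective Poisson homomorphism once the bracket of $A'$ is rescaled. The rescaled algebra is again a deformation, as we see by composing $\iota$ with a dilation. Now apply Theorem \ref{C}.
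\end{proof}

\section{Symplectic reflection groups}\label{sec SRG}

In this section $V$ is a symplectic vector space and $\Gamma\subset Sp(V)$ is finite. Recall that a Poisson commutative subalgebra of $\CC[V]$ has transcendence degree at most $\frac12\dim V$. Also, two non-proportional forms of the same degree are algebraically independent.

\subsection{Nilpotent submodules}

\begin{defi}
A $\Gamma$-submodule $M\subset\CC[V]_D$, with $D\ge1$, is \emph{nilpotent} if $\{M,M\}=0$ and $\ad(u)$ is locally nilpotent on $\CC[V]$ for all $u\in M$.
\end{defi}

\begin{lemma}\label{lemma existence}
Let $V=\bigoplus V_i$ be a decomposition into irreducible submodules. If $\CC[V]^\Gamma$ is not ad-rigid, then $\CC[V]$ has a nilpotent submodule isomorphic to one of the $V_i^*$.
\end{lemma}
\begin{proof}
Let $f$ be a non-constant homogeneous invariant such that $\delta=\ad(f)$ is locally nilpotent on $\CC[V]^\Gamma$. Replacing $f$ by a power, we may assume that $\deg f>2$. A derivation of a domain of characteristic zero is locally nilpotent if it restricts to a locally nilpotent derivation of a subring over which the domain is integral \cite{Vas}. So $\delta$ is locally nilpotent on $\CC[V]$.

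Choose $i$ with $\delta(V_i^*)\ne0$, and let $k\ge1$ be maximal with $M=\delta^k(V_i^*)\ne0$. As $\delta$ commutes with $\Gamma$, we have $M\cong V_i^*$. For $x,y\in V_i^*$ the bracket $\{x,y\}$ is constant, so
\[
0=\delta^{2k}\{x,y\}=\binom{2k}{k}\{\delta^kx,\delta^ky\}.
\]
For $0\ne x\in V_i^*$, the element $\delta^kx/k!$ is the top degree component of $e^\delta x$. The derivation $\ad(e^\delta x)=e^\delta\ad(x)e^{-\delta}$ is locally nilpotent. Hence so is its top degree component $\ad(\delta^kx)/k!$.
\end{proof}

\begin{lemma}\label{lemma restriction}
Let $H\subset\Gamma$ be a subgroup such that $V=V'\oplus V^H$, with $V'$ a non-trivial irreducible $H$-module. If $\CC[V]$ has a nilpotent $H$-submodule $M\cong V'^*$, then so does $\CC[V']$.
\end{lemma}
\begin{proof}
The subspaces $V'$ and $V^H$ are symplectic and orthogonal. Grade $\CC[V]=\CC[V']\otimes\CC[V^H]$ by the degree in the first factor, and let $\{\cdot,\cdot\}'$ be the bracket of that factor. Let $j$ be the lowest degree occurring in an element of $M$, and write $u_j$ for the degree $j$ component of $u\in M$. We have $j\ge1$, since $H$ acts trivially on $\CC[V^H]$.

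For $u,v\in M$, the component of degree $2j-2$ of $\{u,v\}$ is $\{u_j,v_j\}'$, so the latter vanishes. The derivation $\ad(u)$ has no component of degree less than $j-2$. Its component of degree $j-2$ is $\{u_j,\cdot\}'$, which is therefore locally nilpotent.

The bracket $\{\cdot,\cdot\}'$ is $\CC[V^H]$-bilinear, so both properties survive evaluation at a point of $V^H$. Choose a point at which not all the $u_j$ become zero. We obtain a nonzero, hence injective, equivariant map $M\to\CC[V']_j$ with nilpotent image.
\end{proof}

\subsection{Dimension four}

\begin{prop}\label{prop dim 4}
Let $\dim V\le4$. If $\CC[V]$ has an irreducible nilpotent submodule $M$ with $\dim M\ge2$, then $V$ has a nonzero isotropic submodule.
\end{prop}
\begin{proof}
Two linearly independent elements $u_1,u_2\in M$ are algebraically independent and Poisson commute. So $\dim V=4$.

The commuting derivations $\ad(u)$, $u\in M$, exponentiate to an action of the vector group $M$ on $V$. Let $B=\{b\in\CC[V]:\{M,b\}=0\}$ be its ring of invariants. It is graded and $\Gamma$-stable, and it contains $M$. As a common kernel of locally nilpotent derivations, it contains all factors of its nonzero elements. The vector fields $\ad(u_1)$ and $\ad(u_2)$ are generically independent, so $\trdeg B=2$. Thus $B$ is algebraic over $\CC[u_1,u_2]$, and $\{B,B\}=0$.

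\smallskip
\emph{Step 1: a pencil.} Let $L$ be the field of ratios of forms in $B$ of equal degree. It has transcendence degree $1$. By L\"uroth's theorem, $L=\CC(p/q)$ for coprime forms $p,q$ of the same degree $e\ge1$. They are factors of nonzero elements of $B$, so they lie in $B$. Put $P=\CC p+\CC q$. We claim:
\begin{itemize}
\item[$(*)$] any two coprime forms $b_1,b_2\in B$ of the same positive degree are products of elements of $P$.
\end{itemize}
Indeed, $b_1/b_2=G_1(p,q)/G_2(p,q)$ for coprime binary forms $G_1,G_2$ of equal degree. Non-proportional elements of $P$ are coprime, so $G_1(p,q)$ and $G_2(p,q)$ are coprime in $\CC[V]$. The claim follows from unique factorization.

Applying $(*)$ to $\gamma p$ and $\gamma q$, for $\gamma\in\Gamma$, shows that $P$ is $\Gamma$-stable. Suppose that $P$ is reducible. We may then take $p$ and $q$ to be eigenvectors, so $\Gamma$ acts on $L$ through a cyclic group. An element that acts trivially on $L$ fixes all ratios of elements of $M$, so it acts on $M$ by a scalar. The image of $\Gamma$ in $GL(M)$ is therefore abelian, which contradicts the assumptions on $M$. So $P$ is irreducible.

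\smallskip
\emph{Step 2: $B=\CC[p,q]$.} The algebra $B$ is generated by irreducible forms; let $b$ be one of them. One of $p,q$ is coprime to $b$, say $q$. Applying $(*)$ to $b^e$ and $q^{\deg b}$ shows that some power $b^a$ lies in $P$. As $P$ is irreducible, there is $\gamma\in\Gamma$ with $\gamma(b^a)\notin\CC b^a$. Then $b$ and $\gamma b$ are coprime, and $(*)$ gives $b\in\CC[p,q]$.

\smallskip
\emph{Step 3: $e=1$.} The group $M$ is unipotent, so its field of rational invariants is the fraction field $\CC(p,q)$ of $B$. By Rosenlicht's theorem, $p$ and $q$ separate the $M$-orbits in some dense open set $V_0\subset V$; see \cite[Sections 2.3 and 3.2]{PV}. Let $\zeta$ be a primitive $e$-th root of unity, and choose $v\in V_0\cap\zeta^{-1}V_0$ with $p(v)\ne0$. The forms $p,q$ take the same values at $v$ and $\zeta v$, so $\zeta v\in M\cdot v$.

The elements of $M$ are homogeneous of one degree. Hence multiplication by $\zeta$ normalizes the action of $M$, and it acts on $M$ by a scalar. It therefore induces an affine transformation of finite order of the affine space $M\cdot v\cong M/M_v$. Such a transformation has a fixed point. This point is nonzero, because $p$ does not vanish on the orbit. So $\zeta=1$, that is, $e=1$.

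Thus $P$ is a submodule of $V^*\cong V$, and it is isotropic because $\{p,q\}=0$.
\end{proof}

\subsection{Higher dimensions}

We use the following part of Cohen's classification. The later amendments to it concern only the case $\dim V=4$; see \cite[Section 3.2]{BRS} for a summary.

\begin{theorem}[\cite{Coh}]\label{teo cohen}
Let $\Gamma$ be generated by symplectic reflections and irreducible on $V$, with $\dim V=2n\ge6$. Up to conjugacy, one of the following holds.
\begin{enumerate}[(a)]
\item There are a non-cyclic finite group $K\subset SL_2(\CC)$ and a subgroup $[K,K]\subset K'\subset K$ such that
\[
\Gamma=G_n(K,K')=\{(k_1,\dots,k_n)\in K^n:k_1\cdots k_n\in K'\}\rtimes S_n.
\]
\item $n=3$ and $\Gamma$ is $W(\mathsf Q)$ or $W(\mathsf R)$. Then $\Gamma/\{\pm1\}$ is the simple group $PSU_3(3)$ or $J_2$, respectively.
\item $n=4$ and $\Gamma$ is one of $W(\mathsf S_1)\subset W(\mathsf S_2)\subset W(\mathsf S_3)$, which contain the central product $Q_8\circ Q_8\circ Q_8$, or is $W(\mathsf T)$, which contains $SL_2(5)\circ SL_2(5)\circ SL_2(5)$; or $n=5$ and $\Gamma=W(\mathsf U)\cong\ZZ/2\ZZ\times PSU_5(2)$.
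\end{enumerate}
\end{theorem}

Each group in (c) contains an extraspecial group of order $2^7$. For $n=4$ we can take $Q_8\circ Q_8\circ Q_8$, since $Q_8\subset SL_2(5)$. In $PSU_5(2)$ we can take the unipotent radical of the stabilizer of an isotropic line.

\begin{prop}\label{prop irreducible}
If $\Gamma$ is generated by symplectic reflections and irreducible on $V$, then $\CC[V]$ has no nilpotent submodule $M\cong V^*$.
\end{prop}
\begin{proof}
Suppose that $M$ exists. By Proposition \ref{prop dim 4}, $\dim V=2n\ge6$. We go through the cases of Theorem \ref{teo cohen}.

(a) The subgroup $H=G_2(K,K')$ acts on $V'=\CC^2\oplus\CC^2$, and trivially on the other summands of $V=(\CC^2)^n$. Its diagonal part contains $(k,k^{-1})$ for all $k\in K$, and $(k',1)$ for some $k'\ne1$. So the two summands of $V'$ are irreducible and non-isomorphic under the diagonal part. They are exchanged by a transposition, so $V'$ is an irreducible $H$-module. The module $M$ contains a copy of $V'^*$. By Lemma \ref{lemma restriction}, $\CC[V']$ has a nilpotent submodule isomorphic to $V'^*$. This contradicts Proposition \ref{prop dim 4}.

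(b) Let $L\subset\CC(V)$ be the field generated by the ratios of nonzero elements of $M$. The graded algebra $\CC[M]$ is Poisson commutative, so $\trdeg L\le n-1=2$. By the theorems of L\"uroth and Castelnuovo, $L$ is purely transcendental over $\CC$. Only the elements of $\Gamma$ that are scalar on $M\cong V^*$ act trivially on $L$. So $\Gamma/\{\pm1\}$ embeds in the plane Cremona group. But the only non-abelian finite simple subgroups of that group are $A_5$, $A_6$ and $PSL_2(7)$ \cite{DI}.

(c) Let $E\subset\Gamma$ be extraspecial of order $2^7$. It acts faithfully on the subfield $\CC(M)\subset\CC(V)$, which has transcendence degree at most $n\le5$. By definition, the essential dimension of $E$ is then at most $5$. Karpenko and Merkurjev \cite{KM} proved that the essential dimension of a finite $p$-group over $\CC$ is the least dimension of a faithful representation. For $E$ this is $8$, a contradiction.
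\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
If $\PAut(\CC[V]^\Gamma)$ is finite, then $\CC[V]^\Gamma_2=0$ by Theorem \ref{B} and Lemma \ref{lemma low degree}.

Conversely, assume that $\CC[V]_2^\Gamma=0$. If $I\ne0$ were an isotropic submodule, then $I\subset I^\perp$ and $V/I^\perp\cong I^*$ would make $I\oplus I^*$ a direct summand of $V$. The pairing on it would give an invariant quadratic form. So $V$ has no nonzero isotropic submodule, and it is an orthogonal sum of irreducible symplectic submodules $V_i$.

Suppose that $\CC[V]^\Gamma$ is not ad-rigid. Lemma \ref{lemma existence} gives a nilpotent submodule $M\cong V_i^*$ for some $i$. If $\dim V\le4$, this contradicts Proposition \ref{prop dim 4}.

Now let $\Gamma$ be generated by symplectic reflections. For $s\in\Gamma$, the rank of $s-1$ on each $V_j$ is even. So each symplectic reflection acts non-trivially on exactly one $V_j$. Hence $\Gamma=\prod_j\Gamma_j$, where $\Gamma_j\subset Sp(V_j)$ is irreducible and generated by symplectic reflections. Lemma \ref{lemma restriction}, with $H=\Gamma_i$, gives a nilpotent submodule of $\CC[V_i]$ isomorphic to $V_i^*$. This contradicts Proposition \ref{prop irreducible}.

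So $\CC[V]^\Gamma$ is ad-rigid, and we conclude by Theorems \ref{B} and \ref{teo losev}.
\end{proof}

\subsection*{Final remarks}

Castellan's conjecture is now settled, but we have not proved its extension to \emph{all} conical symplectic singularities. By Theorem \ref{B}, the remaining ones are exactly those that admit non-filtered isomorphisms. They include the Kleinian singularities of type $\mathbf A$, treated in \cite{Cas}. They also include $\CC^{2n}$, where the statement is the conjecture of Belov-Kanel and Kontsevich. Among symplectic reflection groups with $V^\Gamma=0$, what remains are those with a factor that is a complex reflection group acting on $\hh\oplus\hh^*$.

By Lemma \ref{lemma low degree}, finiteness of $\PAut(\CC[X])$ forces $\CC[X]_i=0$ for $0<i\le d$. Theorem \ref{D} proves the converse for two classes of quotient singularities, and we do not know whether it holds in general. If it does, Theorem \ref{B} would apply to the nilpotent parts of Slodowy slices at distinguished nilpotent elements, and so to the central reductions of the corresponding finite $W$-algebras.

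\end{document}
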